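\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}\newcommand{\bu}{\mathbf u}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Ind}{Ind}

\title{Minimal models of monomial operads\\ and the limits of Anick chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
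\maketitle

\begin{abstract}
We describe the minimal model of an arbitrary monomial operad, removing the Anick numbering hypothesis of Dotsenko and Khoroshkin. We then determine up to which weight of relations its generators can always be listed by local rules, as Anick chains are. This is possible for relations of weight at most three, and for binary generators with relations of weight at most four. In general it is impossible from weight four on. One finitely presented monomial operad has every finitely generated graded abelian group in its integral Quillen homology. Over any field, the Poincar\'e series of such an operad can be differentially transcendental, and equality of Betti numbers is undecidable. These three phenomena also occur for binary generators and larger weights.
\end{abstract}

\section*{Introduction}

\subsection*{Context and goal of the paper}
The Quillen homology of a monomial associative algebra has a basis of Anick chains \cite{An}, and the differential of the minimal model is known in that basis \cite{Ta}. Chains are defined by local rules that do not involve the ground field. Consequently, a finitely presented monomial algebra has torsion-free homology and a rational Poincar\'e series.

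Dotsenko and Khoroshkin \cite{DK13} began the corresponding theory for operads. They constructed a resolution of every monomial operad, usually not minimal, and deformed it to a resolution of every operad with a Gr\"obner basis. They found a basis of the homology when the relations in each tree admit an \emph{Anick numbering} \cite[Th.~3.4]{DK13}. Without that hypothesis, the generators of the minimal model were listed as unknown even in degree two in \cite{DT}, and the problem is again recorded as open in \cite{Kh}. Our goal is to describe the minimal model in all cases, and to find out whether it always has a description by chains.

\subsection*{Results and methods}
The \emph{weight} of a tree monomial $T$ is its number of vertices. Let $E(T)$ be its set of internal edges, and let $\Delta_T$ be the simplicial complex of those subsets of $E(T)$ which contain no occurrence of a relation.

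\begin{main}\label{A}
Over any field, every monomial shuffle or nonsymmetric operad has a minimal model with generators $\bigoplus_T\widetilde H^{|E(T)|-q-1}(\Delta_T)$ in degree $q$ and differential given by formula \eqref{formula} below. Its component indexed by $T$ becomes, after homogenisation, the minimal free resolution of the Stanley--Reisner ring of $\Delta_T$. The same generators and formula give a resolution of every operad with a Gr\"obner basis that has these leading monomials.
\end{main}

This theorem comes from standard homotopy transfer, and it involves linear algebra in the complexes $\Delta_T$. One would prefer chains. The next two theorems, which are the main results, say how far that is possible. Call a tree monomial a \emph{broom} if its vertices with children form a directed path and only the last of them may have several children. Words, combs and all monomials of weight at most three are brooms.

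\begin{main}\label{B}
Suppose that all relations of a monomial operad are brooms, or that its generators are binary and its relations have weight at most four. Then its Quillen homology has a basis indexed by the chains of Definition~\ref{chain}. If the operad is nonsymmetric and finitely presented, these chains are trees with finitely many decorations subject to local rules. Its Poincar\'e series is then algebraic, and its integral homology has torsion at only finitely many primes.
\end{main}

Let $\cC(a,w)$ be the class of finitely presented nonsymmetric monomial operads with generators of arity at most $a$ and relations of weight at most $w$.

\begin{main}\label{C}
There are $a_0,w_0$ such that the following hold in each of the classes $\cC(a_0,4)$ and $\cC(2,w_0)$.
\begin{enumerate}
\item[(i)] There is one operad such that every finitely generated graded abelian group is, up to a shift, its integral Quillen homology at some tree monomial. Such operads exist already in $\cC(11,4)$ and $\cC(2,21)$.
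\item[(ii)] Over any field, there is an operad whose series of total Betti numbers satisfies no algebraic differential equation.
\item[(iii)] Over any field, it is undecidable whether two operads have the same Poincar\'e series, even if their Hilbert series are known to coincide.
\end{enumerate}
\end{main}

A basis given by finitely many local rules forces an algebraic Poincar\'e series. So such a basis exists for all finite sets of relations of weight at most $w$ exactly when $w\le3$. It exists for all finite presentations with arities at most $a$ exactly when $a=1$.

For Theorem~\ref{B}, we record what a subtree transmits to the rest of the tree as a representation of a poset, which turns out to be of derived type $A$ or $D$. For Theorem~\ref{C}, we realise independence complexes of graphs built with bounded memory as complexes $\Delta_T$, and simulate counter machines in them.

\subsection*{Related results}
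Iyudu and Vlassopoulos \cite{IV} wrote the summands of the bar complex as monomial quotients of Grassmann algebras; this is Lemma~\ref{bar} in another language. They showed that the homology at one tree can have dimension greater than one and lie in several degrees, and they gave reduction rules when the relations are encoded by a graph. Malbos and Ren \cite{MR} constructed another general resolution, with a sufficient condition for minimality.

Formula \eqref{formula} is an instance of homotopy transfer, cf.\ \cite{DCV}. It is explicit in the same sense as the resolutions of monomial ideals by Eagon, Miller and Ordog \cite{EMO}, and we follow them in the choice of splittings. The passage from monomial to general relations is the idea of \cite{An,DK13,DT}.

Hilbert series of operads in $\cC(a,w)$ are algebraic \cite{KP}. Equality of Hilbert series is undecidable for non-monomial operads \cite{CP}; Theorem~\ref{C} shows that for homology this difficulty is present already in the monomial case. Independence complexes of graphs of degree at most three realise all complexes up to suspension \cite{Ba}. That fact does not give Theorem~\ref{C}(i), because a fixed operad can pass only a bounded amount of data along an edge of a tree.

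\subsection*{Plan of the paper}
Section~\ref{s1} fixes notation. Sections~\ref{s2} and~\ref{s3} prove Theorems~\ref{A} and~\ref{B}. Section~\ref{s4} constructs operads from families of graphs. Section~\ref{s5} applies this to prove Theorem~\ref{C} and states what remains open.

\section{Recollections}\label{s1}

\subsection{Tree monomials}
We work over a field $\Bbbk$ with augmented shuffle or nonsymmetric operads; see \cite{DK10,LV}. Generators have positive arity and degree zero, and $\cF(V)$ is the free operad on $V$. Trees have their root at the top, and leaves are not counted as vertices or children.

A monomial order is a well-order of the monomials of each arity, the unit included, for which compositions are strictly increasing. The unit is the least unary monomial, since $u<1$ would give $u>u^2>\cdots$. We compare monomials of different arities by arity. Every proper divisor of $T$ is then smaller than $T$.

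Let $\cO$ be the operad with a set $\cG$ of monomial relations of weight at least two. For a monomial $T$ with at least one vertex, let $\cR(T)$ be the set of the edge sets $R\subset E(T)$ of those divisors of $T$ which belong to $\cG$. Thus
\[
\Delta_T=\{\sigma\subset E(T): R\not\subset\sigma\text{ for all }R\in\cR(T)\}.
\]
Equivalently, $\sigma\in\Delta_T$ if cutting $T$ along the edges outside $\sigma$ leaves only normal monomials.

\subsection{The bar construction}
Take the exterior algebra on symbols $\xi_e$, $e\in E(T)$, of degree one, with differential $d=\sum_e\partial/\partial\xi_e$. Let $V_T$ be its quotient by the subcomplex spanned by the products $\xi_N$ with $E(T)\setminus N\notin\Delta_T$. Put $V=\bigoplus_TV_T$.

The desuspended bar construction of $\cO$ is $(V,d)$. Indeed, a tree whose vertices carry normal monomials is a monomial $T$ together with the set $N$ of edges separating them. The bar differential contracts one edge of $N$, and gives zero if a relation appears. Sending $\xi_N$ to the cochain dual to the face $E(T)\setminus N$, with a suitable sign, gives the following.

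\begin{lemma}[cf.\ \cite{IV}]\label{bar}
The Quillen homology of $\cO$ in degree $q$ is the direct sum of the spaces
\[
H^Q_{q,T}(\cO)=H_q(V_T)\cong\widetilde H^{|E(T)|-q-1}(\Delta_T).
\]
\end{lemma}

Generators have degree $0$ and minimal relations have degree $1$. The same complexes over $\ZZ$ define integral Quillen homology. We put
\[
P_T=y^{\mathrm{weight}(T)}\sum_q\dim H^Q_{q,T}(\cO)\,t^q,\qquad P_\cO(y,t)=\sum_TP_T.
\]
The second series is the \emph{Poincar\'e series} of a finitely generated $\cO$, and $P_\cO(y,1)$ is its series of total Betti numbers.

If some edge of $T$ lies in no $R\in\cR(T)$, then $\Delta_T$ is a cone and $P_T=0$. In particular, Poincar\'e series add under coproducts, that is, under disjoint unions of presentations.

Now let $\widetilde\cO$ have a Gr\"obner basis with leading monomials $\cG$. Its cobar-bar resolution \cite[Ch.~6]{LV}, \cite[\S1.1]{DK13} is $(\cF(V),D)$ with the same $V$. On generators,
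\[
D=d+\varepsilon,\qquad \varepsilon=d'+\delta .
\]
Here $d'$ contracts an edge that creates a relation and reduces the result, so it maps $V_T$ to $\bigoplus_{T'<T}V_{T'}$. The map $\delta$ sends $\xi_N$ to the signed sum, over $e\in N$, of the compositions of the two parts obtained by cutting at $e$. If $\widetilde\cO=\cO$, then $d'=0$.

\section{The minimal model}\label{s2}

\subsection{The differential}
For each $T$, split $V_T=H_T\oplus U_T\oplus dU_T$, where $U_T$ is a complement to the cycles and $H_T$ consists of cycles. Let $H=\bigoplus H_T$ and $U=\bigoplus U_T$. Let $p$ be the projection onto $H$. Let $h$ vanish on $H\oplus U$ and send $du$ to $u$ for $u\in U$.

In characteristic zero there is a canonical choice. With $d^*$ the transpose of $d$ and $L=dd^*+d^*d$, take $H_T=\ker L$ and $U_T=\operatorname{im}d^*$ over $\QQ$. In any characteristic one can order the faces and use Gaussian elimination.

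Define a morphism of operads $\pi\colon\cF(V)\to\cF(H)$ and a derivation $\partial$ of $\cF(H)$ by
\begin{equation}\label{formula}
\pi(v)=p(v)-\pi(\varepsilon hv)\quad(v\in V),\qquad\qquad \partial x=\pi(\varepsilon x)\quad(x\in H).
\end{equation}
For $v\in V_T$, the element $\varepsilon hv$ involves only generators indexed by monomials smaller than $T$, so the recursion terminates. In the monomial case, $\partial x$ is a sum over all ways of cutting $T$ successively into at least two pieces. One applies $\delta$ to $x$, then $-\delta h$ to each piece that is cut further, and $p$ to each final piece.

\begin{theorem}\label{model}
The pair $(\cF(H),\partial)$ is a resolution of $\widetilde\cO$. If $\widetilde\cO=\cO$, it is minimal and graded by tree monomials.
\end{theorem}

\begin{proof}
By \eqref{formula}, $\pi$ is the identity on $H$ and vanishes on $U$. For $u\in U$ we have $\pi(du)=-\pi(\varepsilon u)$, so $\pi$ vanishes on $DU$. Since $du=Du-\varepsilon u$, induction on $T$ shows that $H$, $U$ and $DU$ generate $\cF(V)$. The maps $\pi D$ and $\partial\pi$ are derivations along $\pi$. They agree on $H$, and both vanish on $U$ and $DU$. Hence $\pi D=\partial\pi$, and $\partial^2=0$ because $\pi$ is onto.

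A composition of generators has an underlying monomial $T$ and a number $j\le\mathrm{weight}(T)$ of factors. Order the pairs $(T,j)$ first by $T$ and then by decreasing $j$. This is a well-order, and $\varepsilon$ strictly lowers it. For the resulting filtrations, the associated graded map of $\pi$ is
\[
\cF(p)\colon(\cF(V),d)\to(\cF(H),0).
\]
A free shuffle or nonsymmetric operad is a direct sum of tensor products of spaces of generators, so $\cF(p)$ is a quasi-isomorphism by the K\"unneth formula. Hence so is $\pi$. The nonnegatively graded operad $\cF(H)$ therefore has homology $\widetilde\cO$ in degree zero, and the projection onto that homology is a resolution.

If $d'=0$, all maps preserve $T$, and $\partial$ takes decomposable values because $\delta$ does.
\end{proof}

No smaller collection of generators can serve for all operads with leading monomials $\cG$, since $\cO$ is one of these operads.

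\subsection{Stanley--Reisner rings}
Fix $T$, and put $S=\Bbbk[x_e:e\in E(T)]$ and $I_T=(\prod_{e\in R}x_e:R\in\cR(T))$. The component $\cF(H)_T$ of the minimal model of $\cO$ is a direct sum over the sets $W\subset E(T)$ of uncut edges. Its differential strictly decreases $W$. To \emph{homogenise} it, give the summand $W$ the multidegree $W$, tensor with $S$, and multiply the part of $\partial$ from $W$ to $W'$ by $\prod_{e\in W\setminus W'}x_e$.

\begin{proposition}\label{SR}
The homogenisation of $\cF(H)_T$ is the minimal free resolution of $S/I_T$. Every proper squarefree monomial ideal arises in this way.
\end{proposition}

\begin{proof}
In a multidegree with support $W_0$, we get the sum of the summands with $W\subset W_0$. This is the tensor product of the complexes $\cF(H)_{T'}$ over the pieces $T'$ of $T$ cut along $E(T)\setminus W_0$. By Theorem~\ref{model}, its homology is $\Bbbk$ in degree zero if $W_0\in\Delta_T$, and zero otherwise. The term of homological degree zero is $S$, so we have a resolution of $S/I_T$. It is minimal because $W'\ne W$ in every nonzero part of $\partial$.

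For the last claim, let $T$ be a root with one child for each variable, with all vertex labels distinct. Impose one relation for each generator of the ideal.
\end{proof}

This completes the proof of Theorem~\ref{A}. It shows that describing minimal models of monomial operads includes the problem of describing minimal resolutions of monomial ideals. The same homogenisation turns the inclusion--exclusion resolution of \cite{DK13} into the Taylor resolution.

\begin{remark}
Suppose that $\cR(T)\ne\varnothing$ and $E(T)\notin\cR(T)$. The subcomplex factored out in the definition of $V_T$ is the augmented chain complex of the union of the simplices $E(T)\setminus R$. So $H^Q_{q,T}$ is the reduced homology of that union in degree $q-2$. In particular, $\dim H^Q_{2,T}+1$ is the number of components of the graph on $\cR(T)$ in which $R,R'$ are adjacent when $R\cup R'\ne E(T)$.
\end{remark}

\section{Homology classes via chains}\label{s3}

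\subsection{Passing through a vertex}
In this section we assume that in each relation, every vertex has at most one child which itself has children. This holds for brooms and for all monomials of weight at most four.

Fix $T$. For a vertex $v$, let $E_v$ be the set of internal edges below $v$, and let $C_v\subset E_v$ consist of the edges to its children. Put
\[
\cU_v=\{R\setminus E_v: R\in\cR(T),\ R\cap E_v\ne\varnothing,\ R\not\subset E_v\}.
\]
Let $\Pi_v$ be the poset of subsets of $\cU_v$ that are closed downwards under inclusion. An element $\lambda\in\Pi_v$ records which upper parts of relations are already contracted. Call $\sigma\subset E_v$ \emph{$\lambda$-admissible} if no $R\in\cR(T)$ satisfies
\[
\varnothing\ne R\cap E_v\subset\sigma\quad\text{and}\quad R\setminus E_v\in\lambda\cup\{\varnothing\}.
\]
Define a complex $F_v(\lambda)$ from the $\lambda$-admissible sets in the way that $V_T$ was defined from $\Delta_T$. With the quotient maps, $F_v$ is a functor from $\Pi_v$ to complexes. At the root, $\Pi_v$ is a point and $F_v=V_T$.

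For a child $u$ of $v$, a set $\tau\subset C_v$ and $\lambda\in\Pi_v$, put
\[
\lambda_u(\tau,\lambda)=\{A\in\cU_u: A\cap C_v\subset\tau,\ A\setminus C_v\in\lambda\cup\{\varnothing\}\}.
\]
By our assumption, a relation meets $E_u$ for at most one child $u$ of $v$. Hence $A\setminus C_v\in\cU_v\cup\{\varnothing\}$ for all $A\in\cU_u$. It follows that $\lambda_u(\tau,\lambda)$ belongs to $\Pi_u$, and it is monotone in $\tau$ and $\lambda$.

For the same reason, a set $\tau\cup\bigcup_u\sigma_u$ with $\sigma_u\subset E_u$ is $\lambda$-admissible exactly when $\tau$ is $\lambda$-admissible and each $\sigma_u$ is $\lambda_u(\tau,\lambda)$-admissible. Therefore $F_v=\Phi_v((F_u)_u)$, where
\begin{equation}\label{Phi}
\Phi_v((X_u)_u)(\lambda)=\bigoplus_{\tau\subset C_v\ \lambda\text{-admissible}}\xi_{C_v\setminus\tau}\otimes\bigotimes_uX_u(\lambda_u(\tau,\lambda)).
\end{equation}
The differential is the sum of those of the $X_u$ and of the terms that add one edge to $\tau$. The latter use the structure maps of the $X_u$, and vanish if the enlarged set is not admissible.

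In each argument, $\Phi_v$ is additive and commutes with shifts. It also preserves quasi-isomorphisms, as one sees by filtering by $|\tau|$.

Let $D^b(\Pi_v)$ be the bounded derived category of functors from $\Pi_v$ to finite-dimensional vector spaces. Choose representatives of its indecomposable objects up to shift; for a one-point poset choose $\Bbbk$. For each family $(I_u)_u$ of representatives, fix a decomposition
\begin{equation}\label{dec}
\Phi_v((I_u)_u)\cong\bigoplus_{b\in B_v((I_u)_u)}I(b)[q(b)]
\end{equation}
into representatives $I(b)$ shifted up by $q(b)$.

\begin{definition}\label{chain}
A \emph{chain} on $T$ assigns to every vertex $v$ an element $b_v\in B_v((I(b_u))_u)$, where $u$ runs over the children of $v$. Its degree is $\sum_vq(b_v)$.
\end{definition}

\begin{proposition}\label{basis}
The chains of degree $q$ on $T$ index a basis of $H^Q_{q,T}(\cO)$.
\end{proposition}

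\begin{proof}
By induction from the bottom and the multilinearity of $\Phi_v$, the object $F_v$ is the direct sum of shifts of $I(b_v)$, indexed by the partial chains on $v$ and its descendants. The shift is the sum of their numbers $q(b)$. Apply this at the root.
\end{proof}

\subsection{Finiteness}
\begin{proof}[Proof of Theorem~\ref{B}]
If the relations are brooms, every element of $\cU_v$ is a path from $v$ towards the root. So $\cU_v$ and $\Pi_v$ are totally ordered. The representatives are then the interval modules, and \eqref{dec} is the barcode of the homology of \eqref{Phi}.

Suppose that the generators are binary and the weights are at most four. Let $e$ be the edge above $v$, and let $e',e''$ be the other edges at the parent of $v$. Then $\cU_v\subset\{\{e\},\{e,e'\},\{e,e''\}\}$. So $\Pi_v$ is totally ordered, or is a square $1<2,3<4$, or is that square with a new least element $0$.

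In the last case, let $Q_i$ be the projective functor generated at $i$, and let $X$ be the radical of $Q_1$. From the resolution $0\to Q_4\to Q_2\oplus Q_3\to X\to0$ we get
\[
\operatorname{Ext}^1(X,M)=\operatorname{coker}(M(2)\oplus M(3)\to M(4)).
\]
This vanishes for $M=Q_0,Q_1,Q_2,Q_3,X$, so the sum of these five modules is a tilting module. Up to scalars, the nonzero maps between them are the identities and the composites of the inclusions $Q_2,Q_3\subset X\subset Q_1\subset Q_0$. Its endomorphism algebra is thus a path algebra of type $D_5$. For the square, omit $Q_0$ to get type $D_4$. By the theorems of Happel and Gabriel \cite{Ha}, $D^b(\Pi_v)$ has finitely many indecomposables up to shift.

Now let $\cO\in\cC(a,w)$. The functor $\Phi_v$ depends only on the labelled ball of radius $w$ around $v$, and there are finitely many such balls. Decorate each vertex of a chain by its ball and by $b_v$. The decorated trees that arise are exactly those satisfying the following conditions: the balls of a vertex and a child agree on their overlap, the ball of the root has no parent, and Definition~\ref{chain} holds at each vertex. These are local rules.

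Let $Y_s$ be the generating series of decorated subtrees with top decoration $s$. These series satisfy a finite system $Y_s=y\,f_s(Y)$, where the $f_s$ are polynomials over $\ZZ[t^{\pm1}]$. Hence they are algebraic, and so is $P_\cO$.

Finally, take $\Bbbk=\QQ$. The finitely many representatives, and zigzags of quasi-isomorphisms realising \eqref{dec}, are defined over some ring $\ZZ[1/M]$, with free terms. After enlarging $M$, the maps are quasi-isomorphisms over this ring. The proof of Proposition~\ref{basis} then shows that every $H_\bullet(V_T;\ZZ[1/M])$ is free.
\end{proof}

\begin{example}
Take the algebra with one relation $x^3$. The nontrivial posets are $\{0<1\}$. Going up from the second lowest vertex, the intervals are periodically $\{1\}$, $\{0\}$, $\{0,1\}$, in degrees $1,0,1$. A bar survives at the root exactly when it contains $0$. We recover the Anick chains $x^{3j}$ and $x^{3j+1}$, of degrees $2j-1$ and $2j$.
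\end{example}

For a graph $G$, let $\Ind(G)$ be the complex of its independent sets. Katzman \cite{Ka} proved, with computer assistance, that the Betti numbers of $\Ind(G)$ do not depend on the field if $G$ has at most ten vertices, and that this fails for some graphs with eleven vertices. We use this result only in the next statement.

\begin{corollary}
The Betti numbers of all monomial operads with generators of arity at most $a$ and relations of weight at most three are independent of the field if and only if $a\le9$.
\end{corollary}

\begin{proof}
Each $\Pi_v$ has at most two elements. An interval module at a child forces the edge to that child into $\tau$, excludes it from $\tau$, or leaves it free. So \eqref{Phi} is one complex or a map of two complexes. Each of these, and the cone of the map, is zero or a shifted cochain complex of $\Ind(G)$, for a graph $G$ whose vertices are some of the at most $a+1$ edges at $v$. By the long exact sequence, their Betti numbers determine the barcode. This proves independence for $a\le9$.

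Conversely, take a vertex with ten children and a parent, with all twelve labels distinct. Any graph on its eleven edges can be imposed by relations of weight three.
\end{proof}

\section{Independence complexes inside operads}\label{s4}

\subsection{Graphs built with bounded memory}
The following is a variant of linear clique-width, cf.\ \cite{CO}. Consider a graph with $r$ sets of vertices $A_1,\dots,A_r$, called \emph{registers}. An \emph{instruction} consists of subsets $I,I_1,\dots,I_r$ of $\{1,\dots,r\}$ and numbers $\epsilon_1,\dots,\epsilon_r\in\{0,1\}$. It adds a vertex $x$ adjacent to all vertices of $\bigcup_{i\in I}A_i$. It then replaces each $A_j$ by $\bigcup_{i\in I_j}A_i$, together with $x$ if $\epsilon_j=1$.

An \emph{$r$-program} is a nonempty word $\bu$ in this finite alphabet. Starting from the empty graph, it builds a graph $G_\bu$.

To make the edges of $G_\bu$ local, we use a version of Csorba's subdivision lemma \cite{Cs}.

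\begin{lemma}\label{relay}
Let $A,B$ be disjoint sets of vertices of a graph $G$. Form $G^+$ by adding all edges between $A$ and $B$. Form $G'$ by adding instead a path $\alpha,\beta,\gamma$ of new vertices, with $\alpha$ joined to all of $A$ and $\gamma$ joined to all of $B$. Then $\Ind(G')$ has the integral homology of the suspension of $\Ind(G^+)$.
\end{lemma}

\begin{proof}
Write a face of $\Ind(G')$ as $\sigma\cup\tau$ with $\tau\subset\{\alpha,\beta,\gamma\}$. The faces with $\sigma\in\Ind(G^+)$ form a subcomplex $Y$. For any other $\sigma$, the choices of $\tau$ are $\varnothing$ and $\{\beta\}$, so the relative chain complex is acyclic.

Sending $\gamma$ to $\alpha$ gives a simplicial map from $Y$ to the join of $\Ind(G^+)$ with the two points $\alpha,\beta$. For fixed $\sigma$, the possible $\tau$ form two points, or an edge and a point. In each case they are mapped to the two points by a homotopy equivalence. Filtering by $|\sigma|$ completes the proof.
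\end{proof}

For a program $\bu$ of length $n$, define a graph $\widehat G_\bu$ with $3n$ \emph{layers}. The $k$-th instruction contributes the three layers
\[
\{x_k,\alpha^k_1,\dots,\alpha^k_r\},\qquad\{\beta^k_1,\dots,\beta^k_r\},\qquad\{\gamma^k_1,\dots,\gamma^k_r\},
\]
and the paths $\alpha_j^k,\beta_j^k,\gamma_j^k$. Join $\alpha^k_j$ to $x_k$ if $\epsilon_j=1$. For $k>1$, also join $x_k$ to $\gamma^{k-1}_i$ for $i\in I$, and $\alpha^k_j$ to $\gamma_i^{k-1}$ for $i\in I_j$. Every edge lies within one layer or joins consecutive layers.

Remove the $rn$ paths by Lemma~\ref{relay}, in order of increasing $k$. By induction, when $\alpha_j^k$ is removed, its neighbours other than $\beta_j^k$ form the register $A_j$ after step $k$. So the final graph is $G_\bu$, and
\begin{equation}\label{susp}
\widetilde H_{i+rn}(\Ind\widehat G_\bu;\ZZ)\cong\widetilde H_i(\Ind G_\bu;\ZZ).
\end{equation}

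\subsection{Caterpillar operads}
Fix $a\ge2$ and a finite directed graph $\Gamma$. It has two distinct special vertices: $\mathsf{in}$, with no incoming edges, and $\mathsf{out}$, with no outgoing edges. Take nonsymmetric generators of arity $a$, namely $\nu$ and one $\mu_s$ for each vertex $s$ of $\Gamma$. Some of the first $a-1$ inputs of each $\mu_s$ are declared \emph{open}.

A \emph{caterpillar} is built from a directed path $s_1,\dots,s_m$ in $\Gamma$. Graft each $\mu_{s_{i+1}}$ into the last input of $\mu_{s_i}$; this is the \emph{spine}. Then graft $\nu$ into some open inputs; these are the \emph{legs}. The caterpillar is \emph{complete} if $s_1=\mathsf{in}$, $s_m=\mathsf{out}$ and all open inputs are occupied. A \emph{caterpillar operad} has these generators and finitely many caterpillars as relations.

\begin{proposition}\label{real}
Let $\cL$ be a regular language of $r$-programs. From a finite automaton for $\cL$ one can construct a caterpillar operad in $\cC(r+3,4)$, and another in $\cC(2,2r+5)$, with the following property. The complete caterpillars are in bijection $\bu\mapsto T_\bu$ with $\cL$. If $\bu$ has length $n$, then $T_\bu$ has weight $\kappa n+3$, where $\kappa=3r+7$ or $\kappa=6r+10$ respectively, and
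\[
H^Q_{q,T_\bu}\cong\widetilde H^{(2r+4)n-q}(\Ind G_\bu)
\]
over $\ZZ$ and over any field.
\end{proposition}

\begin{proof}
Represent a layer of $\widehat G_\bu$ by one spine vertex of arity $r+3$ in the first construction, and by $r+2$ consecutive binary spine vertices in the second. In both cases the layer has $r+2$ inputs off the spine. The first of them carries a leg called the \emph{guard}. The next $r$ or $r+1$ carry legs representing the vertices of the layer. These inputs are the open ones. We add an initial layer $\mu_{\mathsf{in}}$ carrying only a guard, and a final vertex $\mu_{\mathsf{out}}$ with no open inputs.

Take a deterministic automaton for $\cL$. Label the other spine vertices by the current state, the instruction being read, and the position within the three layers of that instruction. The edges of $\Gamma$ join consecutive positions and follow the transitions of the automaton. They lead from $\mathsf{in}$ to its initial state, and to $\mathsf{out}$ on acceptance. The complete caterpillars then correspond bijectively to the words of $\cL$.

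Impose as relations all caterpillars of the following two kinds:
\begin{enumerate}
\item the smallest subtree containing two legs, in the same or in consecutive layers, that represent adjacent vertices;
\item the smallest subtree containing a guard and the first spine vertex after its layer.
\end{enumerate}
Both conditions can be read from the labels of the subtree. The weights are at most $4$ in the first construction and at most $2r+5$ in the second.

Let $S$ be the set of spine edges of $T_\bu$. The faces of $\Delta_{T_\bu}$ not containing $S$ form a subcomplex. Filter it by the number of spine edges, and fix a proper subset $S'\subset S$. Some guard has a relation whose spine edges are not all in $S'$, and it occurs in no other relation. This guard is a cone point for the graded piece of $S'$. So the subcomplex is acyclic.

The remaining faces contain $S$ and no guard, and their legs form an arbitrary independent set of $\widehat G_\bu$. Together with \eqref{susp}, this gives
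\[
\widetilde H^{i+rn+|S|}(\Delta_{T_\bu})\cong\widetilde H^i(\Ind G_\bu).
\]
There are $(3r+4)n+1$ legs, and $3n+2$ or $3(r+2)n+2$ spine vertices. The weight and, by Lemma~\ref{bar}, the degree follow.
\end{proof}

Incomplete caterpillars also carry homology, which we do not control. We cancel it by inclusion--exclusion.

\begin{lemma}\label{isolate}
From a caterpillar operad $\cO\in\cC(a,w)$ with generators of arity $a$, one can construct $\cO^0,\cO^1\in\cC(a,w)$, with all generators of arity $a$, such that
\[
P_{\cO^0}-P_{\cO^1}=\sum_{T\text{ complete}}P_T .
\]
\end{lemma}

\begin{proof}
The generators of $\cO^\epsilon$ are $\nu$ and the symbols $\mu_{s,J,\eta}$, where $J$ is a set of open inputs of $\mu_s$ and $\eta\in\ZZ/2$. We require $\eta=|J|$ if $s=\mathsf{in}$, and $\eta=\epsilon$ if $s=\mathsf{out}$. A \emph{lift} of a caterpillar replaces each $\mu_{s_i}$ by a generator $\mu_{s_i,J_i,\eta_i}$, where $J_i$ consists of unoccupied inputs and $\eta_{i+1}=\eta_i+|J_{i+1}|$. The relations of $\cO^\epsilon$ are all lifts of the relations of $\cO$.

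In a monomial with nonzero homology, every edge lies in a relation. Such a monomial is therefore $\nu$ or a lift of a caterpillar $T$. Divisors of lifts are lifts, apart from single vertices $\nu$, so a lift of $T$ has the same complex $\Delta_T$. It remains to count the lifts for $\epsilon=0$ and $\epsilon=1$.

If $T$ does not end at $\mathsf{out}$, the count does not involve $\epsilon$. If $T$ ends at $\mathsf{out}$ but does not start at $\mathsf{in}$, each choice of the $J_i$ gives one lift for each $\epsilon$. Otherwise the lifts are the choices of the $J_i$ with $\sum|J_i|\equiv\epsilon\pmod 2$. The difference of the two counts is then $\sum(-1)^{\sum|J_i|}$. This is $1$ if no open input is unoccupied, and $0$ otherwise.
\end{proof}

\section{Applications}\label{s5}

A flag complex is the independence complex of the complement of its $1$-skeleton. We say that a program \emph{builds} the flag complex $\Ind G_\bu$.

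\subsection{One operad with all homology groups}
\begin{proof}[Proof of Theorem~\ref{C}(i)]
Apply Proposition~\ref{real} to the language of all $8$-programs. This gives operads in $\cC(11,4)$ and $\cC(2,21)$. It suffices to build flag complexes with arbitrary reduced cohomology, up to a shift.

Keep at most seven \emph{marked} vertices in separate registers, and all other vertices in the eighth. We can then add a vertex adjacent, in the complex, to any set of marked vertices and to all or none of the unmarked ones. Start with a base point $c_0$, which stays marked throughout. Three operations are available.

\emph{Suspension.} Add two vertices, adjacent to all earlier vertices but not to each other.

\emph{Wedge with a circle.} Add $c_1,c_2,c_3$, forming a square with $c_0$.

\emph{Wedge with a Moore complex.} Given $m\ge2$, add such a square, a vertex $o$, and vertices $b_i$, $i\in\ZZ/4m$, with triangles
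\[
\{o,b_i,b_{i+1}\},\qquad\{b_i,b_{i+1},c_{i+1}\},\qquad\{b_i,c_i,c_{i+1}\}.
\]
The indices of the $c$'s are taken modulo $4$. These triangles are the maximal cliques of their $1$-skeleton. They form a disc whose boundary winds $m$ times round the square, so the reduced cohomology is $\ZZ/m$ in degree two. When adding $b_i$ we need marks only on $c_0,\dots,c_3$, $o$, $b_0$ and $b_{i-1}$.

These operations produce any finite wedge of iterated suspensions of circles and Moore complexes: insert the summands in order of decreasing number of suspensions. Such wedges realise every finitely generated graded abelian group concentrated in degrees at least two.
\end{proof}

In particular, these operads have $p$-torsion for every prime $p$. Their Betti numbers in every positive characteristic differ from those in characteristic zero.

\subsection{Counter machines}
A counter machine has $\ell$ counters and finitely many states, including distinct states $p_{\rm in}$ and $p_{\rm out}$. Each state other than $p_{\rm out}$ has one command, of one of two forms:
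\begin{itemize}
\item increase counter $i$ and go to $p'$;
\item if counter $i$ is zero go to $p'$, otherwise decrease it and go to $p''$.
\end{itemize}
Let $A$ be a recursively enumerable set of positive integers. By Minsky's theorem \cite{Mi}, there is a machine that passes from $(p_{\rm in};m,0,\dots,0)$ to $(p_{\rm out};0,\dots,0)$ exactly when $m\in A$. By first moving the input to another counter, we may assume that the first counter is never increased.

Call a tuple $N=(N_1,\dots,N_\ell)$ of positive integers \emph{accepted} if $N_1\in A$ and, in the run on input $N_1$, counter $i$ never exceeds $N_i$.

\begin{proposition}\label{machine}
For such a machine there are integers $r,n_0$ with the following property. Let $B$ be the set of all positive integers, or a given one-element set. In each of the classes $\cC(r+3,4)$ and $\cC(2,2r+5)$ one can construct operads $\cO,\cO'$, all of whose generators have the same arity, such that over any field
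\begin{equation}\label{diff}
P_\cO-P_{\cO'}=(1+t^{-1})\sum_{N\text{ accepted},\ N_1\in B}y^{\kappa n(N)+3}\,t^{(2r+4)n(N)-\ell}.
\end{equation}
Here $n(N)=3(N_1+\dots+N_\ell)+n_0$, and $\kappa$ is as in Proposition~\ref{real}.
\end{proposition}

\begin{proof}
\emph{The configuration space.} Let $L_i$ be the path with vertices $0,\dots,3N_i$. Write $Z_0,Z_1,Z_2$ for its residue classes modulo $3$. We define a triangle-free graph $K$, independent of $N$, and sets of vertices $L_i(v)\subset L_i$ for each vertex $v$ of $K$. Unless stated otherwise, $L_i(v)=Z_0$.
\begin{itemize}
\item Each state is a vertex of $K$.
\item An increase of counter $i$, from $p$ to $p'$, gives a path $p,v_1,v_2,v_3,p'$. Its three new vertices have $L_i(v_1)=Z_0\cup Z_1$, $L_i(v_2)=Z_1\cup Z_2$ and $L_i(v_3)=Z_2\cup Z_0$.
\item A test of counter $i$ at $p$ gives a path of that kind from $p''$ to $p$. It also gives a path from $p$ to $p'$ through three new vertices with $L_i(v)=\{0\}$.
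\item A vertex $s_0$ is joined to $p_{\rm in}$, with $L_1(s_0)=\{3N_1\}$ and $L_i(s_0)=\{0\}$ for $i>1$. A vertex $s_1$ is joined to $p_{\rm out}$, with all $L_i(s_1)=\{0\}$.
\item A vertex $f$ is joined to $s_0$, and a vertex $f'$ is isolated. For both, $L_i(v)=L_i$ for all $i$.
\end{itemize}
Let $K^+$ be $K$ with the extra edge $fs_1$, and let $K^-$ be $K$ with the extra edge $ff'$. For a vertex or edge $\sigma$, let $L_i(\sigma)$ be the subgraph of $L_i$ induced on $\bigcap_{v\in\sigma}L_i(v)$. Put
\[
X=\bigcup_{\sigma\subset K}\sigma\times L_1(\sigma)\times\dots\times L_\ell(\sigma),
\]
and define $X^\pm$ in the same way from $K^\pm$.

All components of the fibres $\prod_iL_i(\sigma)$ are contractible. So $X$ is homotopy equivalent to the graph whose vertices and edges are the components of the fibres over the vertices and edges of $K$. Over the states we find the configurations with counter $i$ at most $N_i$, the value $j$ being represented by $3j$. A path for an increase joins $(p,j)$ to $(p',j+1)$ through the segments
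\[
[3j,3j+1],\qquad[3j+1,3j+2],\qquad[3j+2,3j+3].
\]
It also attaches pendant edges at $(p,N_i)$ and $(p',0)$. A zero test joins $(p,0)$ to $(p',0)$.

Thus, up to subdivision and pendant trees, $X$ is the graph joining each bounded configuration to its successor whenever the successor is bounded, together with an isolated point over $f'$. Each configuration has at most one successor, and the final one has none. Hence the initial configuration $(p_{\rm in};N_1,0,\dots,0)$ is connected to the final one exactly when $N$ is accepted.

Up to homotopy, $X^+$ adds an edge between these two configurations, while $X^-$ joins the initial one to the isolated point. Therefore
\begin{equation}\label{betti}
\dim H^j(X^+)-\dim H^j(X^-)=
\begin{cases}1,&N\text{ is accepted and }j\in\{0,1\},\\0,&\text{otherwise.}\end{cases}
\end{equation}

\emph{The flag complex.} Put $L_0=K^\pm$. Let $Y^\pm$ be the flag complex on the vertices of $L_0,\dots,L_\ell$ and new vertices $z_0,\dots,z_\ell$, with the following edges:
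\begin{itemize}
\item the edges of each $L_i$;
\item all edges between $L_i$ and $L_j$ for $1\le i<j$;
\item the edges from each $v\in L_0$ to the sets $L_i(v)$;
\item the edges from $z_i$ to all other vertices outside $L_i$.
\end{itemize}
The faces that miss some $L_i$ form a subcomplex. It is acyclic: once the part of a face in $\bigcup L_j$ is fixed, $z_i$ is a cone point for any $L_i$ that is missed. The other faces are the unions $\sigma_0\cup\dots\cup\sigma_\ell$ for the cells $\sigma_0\times\dots\times\sigma_\ell$ of $X^\pm$. Their boundary maps are the cellular ones up to the usual signs. Hence
\[
\widetilde H^{j+\ell}(Y^\pm)\cong H^j(X^\pm).
\]

\emph{The programs.} Add the vertices in the order $L_1,z_1,\dots,L_\ell,z_\ell,L_0,z_0$. Use two registers for the last vertex and the earlier vertices of the current path. Use five registers for each $L_i$ with $i\ge1$, holding $\{0\}$, $\{3N_i\}$, the rest of $Z_0$, $Z_1$ and $Z_2$. Use one register for each vertex of $K$. The earlier non-neighbours of a new vertex always form a union of registers.

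So $Y^\pm$ is built by an $r$-program
\[
\mathbf a_0\,\mathbf b_1^{N_1-1}\,\mathbf a_1\cdots\mathbf b_\ell^{N_\ell-1}\,\mathbf a_\ell^\pm ,
\]
where $r$ and the words $\mathbf a_i,\mathbf a_\ell^\pm,\mathbf b_i$ do not depend on $N$, and each $\mathbf b_i$ has length three. Both programs have length $n(N)$, and each determines $N$. Those with $N_1\in B$ form regular languages $\cL^\pm$.

Apply Proposition~\ref{real} and Lemma~\ref{isolate} to $\cL^\pm$ to get operads $\cO_\pm^0,\cO_\pm^1$. Take the coproducts $\cO=\cO_+^0\sqcup\cO_-^1$ and $\cO'=\cO_+^1\sqcup\cO_-^0$. Then \eqref{diff} follows from \eqref{betti}.
\end{proof}

\subsection{Transcendence and undecidability}
We need the classical gap theorem of Maillet and Ostrowski, see \cite{LR}. We recall its short proof.

\begin{lemma}\label{gap}
Let $F=\sum_{j\ge1} c_jy^{e_j}\in\QQ[[y]]$, with all $c_j\ne0$ and $e_1<e_2<\cdots$. If $F$ satisfies an algebraic differential equation over $\QQ(y)$, then $e_{j+1}=O(e_j)$.
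\end{lemma}

\begin{proof}
Put $\theta=y\,d/dy$. Choose a nonzero $Q\in\QQ[y][X_0,\dots,X_m]$, of least degree in the $X_i$, that vanishes at $X_i=\theta^iF$. By minimality, the values $g_i$ of $\partial Q/\partial X_i$ at this point are not all zero. Let $c$ be their least order, and let $g(e)=\sum_i([y^c]g_i)e^i$, a nonzero polynomial.

Evaluate $Q$ on the truncation of $F$ at $y^{e_j}$. By Taylor's formula, for large $j$ the result has lowest term $-c_{j+1}g(e_{j+1})y^{e_{j+1}+c}$. But the result is a polynomial of degree $O(e_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
Apply Proposition~\ref{machine} to $A=\{2^{2^j}:j\ge0\}$, with $B$ the set of all positive integers. For $m\in A$, the accepted tuples with $N_1=m$ are given by inequalities $N_i\ge M_i(m)$ for $i\ge2$. Hence
\[
P_\cO(y,1)-P_{\cO'}(y,1)=\frac{2y^{\kappa n_0+3}}{(1-y^{3\kappa})^{\ell-1}}\,F,\qquad
F=\sum_{m\in A}y^{3\kappa(m+M_2(m)+\dots+M_\ell(m))}.
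\]
The series $F$ has infinitely many exponents, but only $O(\log\log x)$ of them are below $x$. So $e_{j+1}=O(e_j)$ fails, and $F$ is differentially transcendental by Lemma~\ref{gap}. Differentially algebraic series form a ring containing the rational series. Hence one of $P_\cO(y,1)$ and $P_{\cO'}(y,1)$ is differentially transcendental.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(iii)]
Fix a machine for a nonrecursive set $A$. Given $m$, apply Proposition~\ref{machine} with $B=\{m\}$. The resulting operads lie in a class that does not depend on $m$. By \eqref{diff}, their Poincar\'e series are equal exactly when $m\notin A$.

The two series always agree at $t=-1$. All generators have the same arity, so this specialisation gives the Euler characteristic of the generators of the minimal model in each arity. These numbers determine the Hilbert series.

Finally, take $a_0$ and $w_0$ large enough for the three parts of the theorem.
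\end{proof}

\begin{remark}
Symmetrising a nonsymmetric monomial operad gives a symmetric operad whose underlying shuffle operad is monomial. Each monomial $T$ of arity $n$ is replaced by $n!$ shuffle monomials with the same complex $\Delta_T$. So Theorem~\ref{C} also holds for shuffle and symmetric operads, with exponential generating series.
\end{remark}

\subsection{The remaining cases}
Theorem~\ref{B} covers $\cC(a,w)$ when $a=1$, when $w\le3$, and when $(a,w)=(2,4)$. Theorem~\ref{C} covers all but finitely many of the other pairs. We have not decided these finitely many cases, and we have not optimised the constants. The smallest are binary generators with relations of weight five, and ternary generators with relations of weight four.

\end{document}
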